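\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\genus}{p_{\mathrm{a}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Pos}{P}
\DeclareMathOperator{\rr}{r}

\begin{document}

\title[Sum-of-Squares Multipliers on Curves]{A Short Proof of the Sharp Degree
  Bound\\ for Sum-of-Squares Multipliers on Curves}
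\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Blekherman, Smith, and Velasco bounded the degree of a sum-of-squares
  multiplier for a nonnegative form on a real projective curve, and showed
  that their bound is attained on smooth curves.  We give short proofs of both
  statements.  The bound comes from taking a square root on one hypersurface
  section, which need not be reduced or general.  Sharpness comes from
  perturbing the curve $t \mapsto (t^b,(1-t)^d)$, whose isolated real points
  are counted by triangles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of Results}

\noindent
The standard way to exhibit the nonnegativity of a form $f$ is to find a
nonzero sum of squares $g$ for which $fg$ is also a sum of squares.  Once the
degree of $g$ is bounded, the search for it is a semidefinite program.  For
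real projective curves, Blekherman, Smith, and Velasco~\cite{BSV} found a
sharp bound.  The purpose of this note is to prove the bound and its sharpness
by simpler means.

A \define{curve} $X \subseteq \PP^n$ is a geometrically integral closed
subscheme of dimension one over $\RR$; it may be singular.  It is
\define{totally real} if $X(\RR)$ is Zariski dense, and \define{nondegenerate}
if it lies in no hyperplane.  Write $R$ for its homogeneous coordinate ring,
$d$ for its degree, and $\genus$ for its arithmetic genus.  Let $\rr(X)$ be
the smallest integer such that $\dim R_i = di+1-\genus$ for all
$i \geq \rr(X)$.  Inside $R_{2j}$, the elements that are nonnegative on
$X(\RR)$ form the cone $\Pos_{X,2j}$, and the sums of squares of elements of
$R_j$ form the cone $\Sigma_{X,2j}$.  A \define{multiplier of degree $2k$} for
$f \in R_{2j}$ is a nonzero $g \in \Sigma_{X,2k}$ such that
$fg \in \Sigma_{X,2j+2k}$.

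\begin{theorem}
  \label{thm:main}
  Fix a positive integer $j$.
  \begin{enumerate}
  \item On a totally-real curve $X \subseteq \PP^n$, every
    $f \in \Pos_{X,2j}$ has a multiplier of degree $2k$ for every integer
    $k \geq \max\{\rr(X), 2\genus/d\}$.
  \item Given integers $n \geq 2$ and $1 \leq \rho \leq 2j$, there is a smooth
    nondegenerate totally-real curve $X \subset \PP^n$ with
    $\rr(X) = \lceil 2\genus/d \rceil = \rho$, and an element $f \in R_{2j}$
    positive on $X(\RR)$, such that $f$ has no multiplier of degree $2k$ for
    any $k < \rho = \max\{\rr(X), 2\genus/d\}$.
  \end{enumerate}
\end{theorem}

\noindent
This contains both halves of Theorem~1.1 in \cite{BSV}.  Part~(ii) says
somewhat more.  It allows $j=1$, and the threshold $\rho$ can be as large as
$2j$ in every $\PP^n$, whereas the families in Examples~5.11--5.14 of
\cite{BSV} have thresholds at most $j-1$.  We do not treat the separate results
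of \cite{BSV} on surfaces.

\subsection*{Relationship with prior results}

The original proof of (i) analyzes the facets of spectrahedral cones in order
to obtain a Bertini theorem for separating functionals.  It then passes to a
reduced hypersurface section in uniform position and counts the signs of
eigenvalues, as Blekherman, Gouveia, and Pfeiffer~\cite{BGP} did for finite
sets.  We keep two ideas from that proof: separating the two cones, and cutting
$X$ with a hypersurface of degree $j+k$ obtained from the separator.  The
closest precedent for our choice of hypersurface is due to Blekherman, Sinn,
Smith, and Velasco~\cite{BSSV}.  On a curve without real points, they lower the
rank of a generic functional by adding a complex point evaluation, and cut with
the resulting kernel.  Our hypersurface arises in the same way from a real
point, as in the classical construction of a quadrature rule with a prescribed
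node.  The difference is that nothing here has to be generic, so there is no
need to study how the kernel moves.

For (ii), the plan of smoothing a rational curve with $\genus$ isolated real
points is also taken from \cite{BSV}.  There it is carried out with maps to
toric surfaces, a theorem on the singularities of Harnack curves~\cite{Br},
intersection theory on blow-ups, and a deformation of the separator.  We use a
single explicit curve instead.  That curve is not new.  It is a limiting case
of the parametrizations of rational Harnack curves in \cite{KO} and \cite{BSV},
and in $\PP^2$ it is the image of a line under a power map; see \cite{CD} and
\cite{Kor}.  The two-circle argument in Lemma~\ref{lem:real} is an instance of
the two-to-one property of amoebas of Harnack curves~\cite{MR}, and a similar
argument appears in Subsection~3.1 of \cite{Kor}.  Our final limit is the usual
closedness argument for sums of squares; compare with Lemma~2.1 in \cite{BGP}.

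No result from these papers is used below.  The main tools that we quote are
the separation of a point from a compact convex set, Riemann--Roch and Serre
duality on a curve, and, for (ii) only, the classical Bertini Theorem.

\subsection*{Main ideas}

If $f$ has no multiplier of degree $2k$, then some linear functional $\ell$ is
positive on $p^2-fq^2$ for all nonzero pairs $(p,q) \in R_{j+k} \oplus R_k$.
Let $h \in R_{j+k}$ represent evaluation at a real point $\xi$ for the inner
product defined by $\ell$.  After a small perturbation, $f$ has a square root
on the finite scheme $h=0$.  The congruence $p \equiv \sqrt{f}\,q$ is linear,
so counting dimensions gives a solution of $p^2-fq^2 = hw$ with $p(\xi)=0$.
Applying $\ell$ shows that $w(\xi)>0$, and evaluating at $\xi$ shows that
$w(\xi) \leq 0$.

For sharpness, we take $f$ to be \emph{negative} at the isolated real points of
a rational curve and positive at its other real points.  A multiplier must
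vanish at the isolated points, which is impossible in low degree.  A small
perturbation of the curve removes these points and so makes $f$ positive, but
it cannot create a multiplier.

\subsection*{Explicit examples}

Example~\ref{exa:planar} recovers the bound $k \geq d-2$ for plane curves, and
Example~\ref{exa:quartic} works out the sharpness construction for a quadratic
form on a plane quartic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper Bounds from a Single Congruence}

\noindent
This section proves the first part of Theorem~\ref{thm:main}.  Throughout,
$X \subseteq \PP^n$ is a totally-real curve, $j \geq 1$ and $k \geq 0$ are
integers, and $m := j+k$.  We regard $R_i$ as a subspace of $H^0(X,\sO_X(i))$.
We start with a standard fact about square roots.

\begin{lemma}
  \label{lem:sqrt}
  Let $A$ be a finite-dimensional commutative $\RR$-algebra.  If a unit
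  $\varphi \in A$ has positive image under every $\RR$-algebra homomorphism
  $A \to \RR$, then $\varphi$ is a square.
\end{lemma}

\begin{proof}
  Modulo its nilradical, $A$ is a product of copies of $\RR$ and $\CC$, in
  which $\varphi$ is a square.  Hence $\varphi = c^2(1+\eta)$ with $c$ a unit
  and $\eta$ nilpotent, and the binomial series for $\sqrt{1+\eta}$
  terminates.
\end{proof}

The next lemma solves a quadratic congruence modulo an arbitrary form of
degree $m$.

\begin{lemma}
  \label{lem:congruence}
  Assume that $R_m = H^0(X,\sO_X(m))$ and $\dim R_k > \genus$.  For any
  $f \in \Pos_{X,2j}$, any nonzero $h \in R_m$, and any linear hyperplane
  $H \subset R_m$, there is a nonzero pair $(p,q) \in H \oplus R_k$ such that
  $p^2 - fq^2 \in hR_m$.
\end{lemma}

\begin{proof}
  Since $X$ is integral, the zero scheme $Z \subset X$ of $h$ is finite and
  the sequence
  \[
    0 \longrightarrow \sO_X(m) \xrightarrow{\;\;h\;\;} \sO_X(2m)
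    \longrightarrow \sO_Z(2m) \longrightarrow 0
  \]
  is exact.  Comparing Euler characteristics shows that the algebra
  $A := H^0(Z,\sO_Z)$ has dimension $dm$.  Choose a real linear form $u$ with
  no zero on $Z$, and let $\pi \colon R \to A$ be the ring homomorphism that
  sends $w \in R_i$ to the restriction of $w/u^i$.  By the exact sequence, an
  element of $R_{2m}$ killed by $\pi$ lies in $h\,H^0(X,\sO_X(m)) = hR_m$.

  For all sufficiently small $\varepsilon > 0$, the element
  $\pi(f)+\varepsilon$ is positive at the real points of $Z$ and nonzero at
  the finitely many others.  By Lemma~\ref{lem:sqrt}, it equals $\sigma^2$ for
  some $\sigma \in A$.  Riemann--Roch gives $\dim H \geq dm - \genus$, so
  $\dim (H \oplus R_k) > dm$ and the linear map
  \[
    H \oplus R_k \longrightarrow A, \qquad
    (p,q) \longmapsto \pi(p) - \sigma\,\pi(q)
  \]
  has a nonzero kernel.  Fix a norm on $H \oplus R_k$, and let
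  $(p_\varepsilon,q_\varepsilon)$ be a unit vector in this kernel.  The element
  $p_\varepsilon^2 - (f+\varepsilon u^{2j})\,q_\varepsilon^2$ is killed by
  $\pi$, so it lies in the closed subspace $hR_m$.  Any limit point of the
  pairs $(p_\varepsilon,q_\varepsilon)$ as $\varepsilon \to 0$ has the
  required property.
\end{proof}

To obtain multipliers, it remains to choose $h$ and $H$.

\begin{theorem}
  \label{thm:upper}
  If $R_m = H^0(X,\sO_X(m))$ and $\dim R_k > \genus$, then every
  $f \in \Pos_{X,2j}$ has a multiplier of degree $2k$.
\end{theorem}

\begin{proof}
  Let $K \subset R_{2m}$ be the convex hull of the elements $p^2-fq^2$, where
  $(p,q)$ runs over the unit sphere for some norm on $R_m \oplus R_k$.  The set
  $K$ is compact.  If $0 \in K$, then $\sum_i p_i^2 = f \sum_i q_i^2$ for some
  nonzero pairs $(p_i,q_i)$.  Because $X$ is totally real, a sum of squares of
  forms is zero only when each form is zero.  Thus $\sum_i q_i^2 = 0$ would
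  force all $q_i$ and all $p_i$ to vanish, so $\sum_i q_i^2$ is a multiplier.

  Suppose instead that $0 \notin K$.  Separating $0$ from $K$ gives a linear
  functional $\ell$ on $R_{2m}$ with
  \begin{equation}
    \label{eq:separate}
    \ell(p^2 - fq^2) > 0 \quad
    \text{for all nonzero $(p,q) \in R_m \oplus R_k$.}
  \end{equation}
  Taking $q=0$ shows that $(p,w) \mapsto \ell(pw)$ is an inner product on
  $R_m$.  Let $\xi \in \RR^{n+1}$ represent a point of $X(\RR)$.  Evaluation at
  $\xi$ is a nonzero functional on $R_m$, so there is a nonzero $h \in R_m$
  with
  \[
    \ell(hw) = w(\xi) \quad \text{for all $w \in R_m$.}
  \]
  In particular, $h(\xi) = \ell(h^2) > 0$.  Lemma~\ref{lem:congruence} provides
  a nonzero pair $(p,q)$ and an element $w \in R_m$ such that $p(\xi)=0$ and
  $p^2-fq^2 = hw$.  By \eqref{eq:separate}, we have $w(\xi) = \ell(hw) > 0$.
  Therefore
  \[
    0 < h(\xi)\,w(\xi) = -f(\xi)\,q(\xi)^2 \leq 0,
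  \]
  which is a contradiction.
\end{proof}

Both hypotheses follow from the numerical condition in
Theorem~\ref{thm:main}.

\begin{corollary}
  \label{cor:upper}
  If $k \geq \max\{\rr(X), 2\genus/d\}$, then every $f \in \Pos_{X,2j}$ has a
  multiplier of degree $2k$.
\end{corollary}

\begin{proof}
  For all $i \geq k$, we have $\dim R_i = di+1-\genus > \genus$.  If
  $H^1(X,\sO_X(m))$ were nonzero, then Serre duality would give a nonzero map
  from $\sO_X(m)$ to the dualizing sheaf $\omega_X$.  This map would be
  injective, because $X$ is integral and $\omega_X$ is torsion-free, and we
  would get $\dim R_m \leq \dim H^0(X,\omega_X) = \genus$.  Hence
  $H^1(X,\sO_X(m)) = 0$, and Riemann--Roch gives
  $\dim H^0(X,\sO_X(m)) = dm+1-\genus = \dim R_m$.  Now apply
  Theorem~\ref{thm:upper}.
\end{proof}

\begin{example}[Plane curves]
  \label{exa:planar}
  For a totally-real plane curve of degree $d \geq 2$, we have
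  $R_i = H^0(X,\sO_X(i))$ for all $i$, and
  $\dim R_{d-2} = \binom{d}{2} > \binom{d-1}{2} = \genus$.
  Theorem~\ref{thm:upper} gives multipliers of degree $2k$ for all
  $k \geq d-2$.  \hfill $\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Rational Curve with Many Isolated Points}
\label{sec:rational}

\noindent
This section describes a family of curves in $\PP^n$ and one rational member of
it.  Fix integers $n \geq 2$ and $\rho \geq 1$, and set
\[
  e := n-1, \qquad
  b := \begin{cases}
    \rho+2 & \text{if $e = 1$,} \\
    \rho+1 & \text{if $e \geq 2$,}
  \end{cases} \qquad
  d := be, \qquad
  \gamma := \sum_{\beta=1}^{b-1} (e\beta-1).
\]
Since $\frac{2\gamma}{d} = b-1-\frac{2}{e}\cdot\frac{b-1}{b}$, in both cases we
have
\begin{equation}
  \label{eq:rho}
  \rho-1 < 2\gamma/d < \rho .
\end{equation}

Embed the affine plane in $\PP^n$ by $(x,y) \mapsto [1:x:\dotsb:x^e:y]$, and
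let $Y$ be its closure.  The surface $Y$ is $\PP^2$ when $e=1$, and is
otherwise the cone over a rational normal curve.  It is smooth away from
$v := [0:\dotsb:0:1]$, and the complement of the affine plane in $Y$ is a line
through $v$.  Dehomogenization identifies the forms of degree $i$ on $Y$ with
\[
  U_i := \operatorname{Span}\{ x^\alpha y^\beta : \alpha + e\beta \leq ei \}
  \subset \RR[x,y].
\]
Let $V_i \subseteq U_i$ consist of the polynomials having degree less than $b$
in $y$.  Its dimension is $\sum_{\beta=0}^{b-1} \max\{0,\,e(i-\beta)+1\}$.  The
numbers $e(i-\beta)+1$ add up to $di+1-\gamma$, and they are all nonnegative
exactly when $i \geq b-1-\frac{1}{e}$.  Hence
\begin{equation}
  \label{eq:dim}
  \dim V_i = di+1-\gamma \quad \text{if and only if} \quad i \geq \rho .
\end{equation}
Each $F$ in the affine space $\mathcal{F} := y^b + V_b$ is a form of degree $b$
on $Y$; let $X_F \subset Y$ be its zero set.  This set has pure dimension one
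and misses $v$, so it is the closure of the affine curve $F(x,y)=0$.

\begin{lemma}
  \label{lem:invariants}
  If $F \in \mathcal{F}$ is irreducible over $\CC$ and $R$ is the coordinate
  ring of $X_F$, then restriction $V_i \to R_i$ is bijective for all $i$.  The
  curve $X_F$ is nondegenerate, has degree $d$ and arithmetic genus $\gamma$,
  and satisfies $\rr(X_F) = \lceil 2\gamma/d \rceil = \rho$.
\end{lemma}

\begin{proof}
  The kernel of the surjection $U_i \to R_i$ consists of the multiples of $F$
  in $U_i$.  As $F$ is monic in $y$ and lies in $U_b$, division with remainder
  shows that each element of $U_i$ is congruent modulo $F$ to a unique element
  of $V_i$.  Since $b \geq 2$, we have $\dim V_1 = n+1$, so $X_F$ is
  nondegenerate.  The rest follows from \eqref{eq:rho} and \eqref{eq:dim}.
\end{proof}

Now consider the map $\nu(t) := \bigl(t^b,(1-t)^d\bigr)$.  It extends to a
morphism $\PP^1 \to Y$ with $\nu(\infty) = [0:\dotsb:0:1:(-1)^d]$.  For
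$p \in U_i$, the polynomial $p \circ \nu$ has degree at most $di$, and its
coefficient of $t^{di}$ is the value of the form $p$ at this representative of
$\nu(\infty)$.  Define $F_0$ by
\[
  F_0(t^b,y) = \prod_{\zeta^b=1} \bigl( y - (1-\zeta t)^d \bigr).
\]
The product is invariant under conjugation of its coefficients and under
multiplication of $t$ by $b$-th roots of unity, and its coefficient of
$y^\beta$ has degree at most $d(b-\beta)$ in $t$.  Thus $F_0$ is a well-defined
element of $\mathcal{F}$.  Its zero set in $\CC^2$ is $\nu(\CC)$, so
$X_{F_0} = \nu(\PP^1)$.  Elementary geometry locates the real points.

\begin{lemma}
  \label{lem:real}
  The set $X_{F_0}(\RR)$ is the disjoint union of the compact set
  $C := \nu(\PP^1(\RR))$ and a set $\Gamma \subset \RR^2$ of exactly $\gamma$
  points.  Moreover, the map $p \mapsto p \circ \nu$ is injective on each
  $V_i$.
\end{lemma}

\begin{proof}
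  For $t \in \CC$, the point $\nu(t)$ determines $|t|$ and $|1-t|$.
  Intersecting two circles centred at $0$ and $1$, we see that it determines
  $t$ up to conjugation.  Hence $X_{F_0}(\RR) \setminus C$ is in bijection with
  \[
    T := \{ t \in \CC : \operatorname{Im} t > 0 \text{ and }
    \nu(t) \in \RR^2 \}.
  \]
  A point $t$ in the upper half-plane is specified by the angles at $0$ and
  $1$ of the triangle with vertices $0,1,t$; these are arbitrary positive
  numbers with sum less than $\pi$.  The point lies in $T$ exactly when the
  first angle is a multiple of $\pi/b$ and the second is a multiple of
  $\pi/d$.  If the first is $(b-\beta)\pi/b$, where $1 \leq \beta \leq b-1$,
  then there are $e\beta-1$ choices for the second.  So $|T| = \gamma$.

  For nonreal $x$, no two of the $b$ solutions of $t^b = x$ are conjugate, so
  they give $b$ distinct values of $(1-t)^d$.  If $p \in V_i$ and
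  $p \circ \nu = 0$, then $p(x,\cdot)$ has $b$ roots and degree less than $b$
  for every such $x$.  It follows that $p=0$.
\end{proof}

One dimension count supplies everything else that we need about $\Gamma$.

\begin{lemma}
  \label{lem:interpolation}
  The set $\Gamma$ has the following properties.
  \begin{enumerate}
  \item For $k < \rho$, no nonzero element of $V_k$ vanishes on $\Gamma$.
  \item Every function $\Gamma \to \RR$ is the restriction of an element of
    $V_b$.
  \item For $2j \geq \rho$, some form $f \in V_{2j}$ is positive on $C$ and
    negative on $\Gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  With $T$ as above, the monic polynomial
  $N(t) := \prod_{\tau \in T} (t-\tau)(t-\overline{\tau})$ has degree $2\gamma$
  and is positive on $\RR$.  Let $W_i$ be the kernel of the evaluation map
  $V_i \to \RR^\Gamma$.  By Lemma~\ref{lem:real}, composition with $\nu$ gives
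  an injection
  \begin{equation}
    \label{eq:inject}
    W_i \longrightarrow N \cdot \RR[t]_{\leq di-2\gamma}.
  \end{equation}
  For $i < \rho$, the target is zero by \eqref{eq:rho}, which proves (i).  For
  $i \geq \rho$, the target has dimension $di+1-2\gamma$, while \eqref{eq:dim}
  gives $\dim W_i \geq \dim V_i - \gamma = di+1-2\gamma$.  Equality must hold,
  so both the evaluation map and \eqref{eq:inject} are surjective.  Taking
  $i=b$ proves (ii).  Taking $i=2j$, we find $f_0 \in W_{2j}$ with
  $f_0 \circ \nu = N(t)(1+t^2)^{dj-\gamma}$.  This polynomial is monic of
  degree $2dj$ and has a positive minimum on $\RR$.  If $\delta>0$ is smaller
  than that minimum, then $f := f_0 - \delta$ satisfies (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds by Perturbation}

\noindent
In this last section, we move $F_0$ so that its isolated real zeros disappear,
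while keeping $f$ fixed.  We retain the notation of Section~\ref{sec:rational}.
We use Bertini's Theorem in the following form: on a complex projective
integral surface with finitely many singular points, a general hypersurface of
any given positive degree cuts out a smooth irreducible subscheme; see
Th\'eor\`eme~6.3 in \cite{Jou}.  Consequently, the $F \in \mathcal{F}$ that are
irreducible over $\CC$ and for which $X_F$ is smooth are dense in $\mathcal{F}$
for the Euclidean topology.

\begin{theorem}
  \label{thm:lower}
  Let $f \in V_{2j}$ be a form that is positive on $C$ and negative on
  $\Gamma$.  There exist $F \in \mathcal{F}$, irreducible over $\CC$ and
  arbitrarily close to $F_0$, such that $X_F$ is smooth and totally real, $f$
  is positive on $X_F(\RR)$, and $f$ has no multiplier of degree $2k$ on $X_F$
  for any $k < \rho$.
\end{theorem}

\begin{proof}
  Let $D$ be the compact subset of $Y(\RR)$ on which $f \leq 0$.  Let $\Omega$
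  be the set of $F \in \mathcal{F}$ that have no zero on $D$ and take both
  signs on $\RR^2$.  This set is open, and we claim that $F_0$ lies in its
  closure.  By Lemma~\ref{lem:real}, the zeros of $F_0$ on $D$ are the points
  of $\Gamma$, and each is an isolated zero in $\RR^2$.  So $F_0$ has constant
  sign on a small punctured open disc around each of them.  By
  Lemma~\ref{lem:interpolation}~(ii), some $G \in V_b$ has the matching sign at
  every centre and, after shrinking the discs, throughout each disc.  For
  $\varepsilon>0$, the form $F_0+\varepsilon G$ has no zero on the discs.  For
  small $\varepsilon$, it also has no zero on the rest of $D$, by compactness.
  Finally, $y=0$ is a simple root of $F_0(1,y)$, so $F_0$ and all nearby
  elements of $\mathcal{F}$ take both signs.  This proves the claim.

  By Bertini's Theorem, there is a sequence $F_1, F_2, \dotsc$ in $\Omega$
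  converging to $F_0$ such that each $F_s$ is irreducible over $\CC$ and each
  $X_{F_s}$ is smooth.  The form $f$ is positive on $X_{F_s}(\RR)$.  Since $F_s$
  changes sign, the smooth curve $X_{F_s}$ has a real point.  It then has
  infinitely many, so it is totally real.

  We show that $F_s$ has the last property for all large $s$.  If not, then,
  after passing to a subsequence, there is a fixed $k<\rho$ such that $f$ has a
  multiplier of degree $2k$ on every $X_{F_s}$.  Set $M := \dim V_{j+k}$.  By
  diagonalizing a Gram matrix, any sum of squares from $V_{j+k}$ or $V_k$ can
  be rewritten with $M$ terms.  Lemma~\ref{lem:invariants} therefore gives, for
  each $s$, elements $p_1,\dotsc,p_M \in V_{j+k}$ and
  $q_1,\dotsc,q_M \in V_k$, not all zero, such that
  \begin{equation}
    \label{eq:relation}
    p_1^2 + \dotsb + p_M^2 - f \cdot (q_1^2 + \dotsb + q_M^2) \equiv 0
    \pmod{F_s}.
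  \end{equation}
  Scale each tuple $(p_1,\dotsc,q_M)$ to have norm one and pass to a convergent
  subsequence.  The remainder of an element of $U_{2j+2k}$ on division by
  $F \in \mathcal{F}$ depends continuously on both, because $F$ is monic in
  $y$.  Hence the limit is a nonzero tuple satisfying \eqref{eq:relation}
  modulo $F_0$.  As $f$ is negative on $\Gamma$, each $q_i$ in this tuple
  vanishes on $\Gamma$, and Lemma~\ref{lem:interpolation}~(i) gives $q_i=0$.
  Then $\sum_i (p_i \circ \nu)^2 = 0$ in $\RR[t]$, and Lemma~\ref{lem:real}
  gives $p_i=0$ for all $i$.  This is a contradiction.
\end{proof}

\begin{example}[A quadratic form on a plane quartic]
  \label{exa:quartic}
  For $n=\rho=2$, we have $\nu(t) = (t^4,(1-t)^4)$.  The three triangles are
  the isosceles right triangles having $[0,1]$ as a side, and they give the
  noncollinear points
  $\Gamma = \{ (-\frac14,-\frac14),\, (-4,1),\, (1,-4) \}$.  The quadratic
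  $f = xy+x+y$ is negative at all three.  It is positive on $C$ because
  $f \circ \nu = t^4(1-t)^4+t^4+(1-t)^4$.  By Theorem~\ref{thm:lower}, there
  are smooth totally-real plane quartics on which $f$ is positive and has no
  quadratic multiplier.  \hfill $\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part~(i) is Corollary~\ref{cor:upper}.  For part~(ii), take $f$ from
  Lemma~\ref{lem:interpolation}~(iii) and $X = X_F$ from
  Theorem~\ref{thm:lower}.  By Lemma~\ref{lem:invariants}, this curve is
  nondegenerate and satisfies $\rr(X) = \lceil 2\genus/d \rceil = \rho$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BSSV}

\bibitem[BGP]{BGP} G.~Blekherman, J.~Gouveia, and J.~Pfeiffer, \emph{Sums of
    squares on the hypercube}, Math. Z. \textbf{284} (2016), 41--54;
  arXiv:1402.4199.

\bibitem[BSSV]{BSSV} G.~Blekherman, R.~Sinn, G.G.~Smith, and M.~Velasco,
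  \emph{Nonnegativity certificates on real algebraic surfaces},
  arXiv:2409.08834.

\bibitem[BSV]{BSV} G.~Blekherman, G.G.~Smith, and M.~Velasco, \emph{Sharp
    degree bounds for sum-of-squares certificates on projective curves},
  J. Math. Pures Appl. \textbf{129} (2019), 61--86; arXiv:1605.08330.

\bibitem[Br]{Br} E.~Brugall\'e, \emph{Pseudoholomorphic simple Harnack curves},
  Enseign. Math. \textbf{61} (2015), 483--498.

\bibitem[CD]{CD} R.~Cheng and R.~van Dobben de Bruyn, \emph{Unbounded
    negativity on rational surfaces in positive characteristic},
  arXiv:2103.02172.

\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et
    applications}, Progress in Mathematics, vol.~42, Birkh\"auser, Boston,
  1983.

\bibitem[KO]{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack
    curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem[Kor]{Kor} M.~Kornev, \emph{Dimers and $n$-valued groups},
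  arXiv:2612.02364.

\bibitem[MR]{MR} G.~Mikhalkin and H.~Rullg{\aa}rd, \emph{Amoebas of maximal
    area}, Internat. Math. Res. Notices (2001), no.~9, 441--451.

\end{thebibliography}

\end{document}
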